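\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amscd,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On commuting bipermutive cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commuting block maps problem of Coven, Hedlund and Rhodes asks
which cellular automata commute with a given one. It is studied here
for bipermutive automata, and an analogue of Ritt's theorem on
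commuting polynomials is proved. Over an alphabet with a prime number
of letters, let $F$ be a non-invertible bipermutive cellular automaton
and $G$ a non-constant cellular automaton commuting with it. Then
either some iterate of $G$ is a power of $F$ composed with a shift, or
$F$ and $G$ are both affine after a relabelling of the alphabet. This
covers the binary alphabet, for which the problem was posed. The
statement is false for every alphabet of composite size.
\end{abstract}

\maketitle

\section*{Introduction}

The endomorphisms of the full shift, or cellular automata, are given by
block maps \cite{H}. In 1979 Coven, Hedlund and Rhodes posed the
\emph{commuting block maps problem}: to find the block maps on two
letters that commute with a given one. They solved it for several
classes of block maps \cite{CHR}; see also \cite{Rh}. Later work
concentrated on the \emph{bipermutive} maps, those which are bijective
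as functions of their first variable and of their last one. Moore and
Boykett \cite{MB}, and then Salo and T\"orm\"a \cite{ST}, showed that
only affine automata commute with a bipermutive affine automaton. The
paper \cite{ST} also bounds the number of automata of a given radius
that commute with an arbitrary bipermutive one.

\bigbreak
The linear automata over a field all commute with each other, and one
would like to know whether this is the only source of large
centralizers. The model for such a statement is the theorem of Ritt
\cite{R}. Two commuting complex polynomials of degree at least two have
a common iterate, unless they come from the multiplicative group, that
is, from power maps or Chebyshev polynomials. The difficulty is that a
group law has to be produced, whereas the theorems on affine automata
just quoted assume one.

\bigbreak
We prove the corresponding theorem for bipermutive automata when the
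number of letters is a prime $p$. Let $F$ be a bipermutive block map in
at least two variables, and let $G$ be any non-constant block map that
commutes with $F$. Our main result, Theorem \ref{main}, says that
\emph{either an iterate of $G$ equals a power of $F$ up to a shift, or
there is an identification of the alphabet with $\Fp$ under which both
$F$ and $G$ are affine}. No restriction is placed on the number of
variables of $F$ or $G$.

\bigbreak
Section 1 treats bipermutive maps as coverings of de Bruijn quivers,
and shows that a cartesian square of such coverings forces certain
Latin squares to be group tables. In Section 2 it is proved that $F$ is
affine as soon as the Latin square of $F^4$ is a group table. In
Section 3 a tower of finite quivers is attached to a commuting pair. If
the tower stops growing, the two maps have a common iterate. If it does
not, a zero-one law supplies the cartesian squares required by
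Section 1. The classification is completed in Section 4, where other
alphabets are also discussed.

\bigbreak
Two comments are in order. The first concerns scope. As in Ritt's
theorem, the non-affine commuting pairs are characterized by a relation
between iterates; we do not list the solutions of that relation. We say
nothing about pairs in which neither map is bipermutive.

The second concerns methods. The tower of Section 3 describes the
powers of a bireversible automaton; the link between these automata and
coverings of graphs is explained in \cite{GM}. The stabilization of its
degrees is the first step of Willis' tidying procedure \cite{W}. The
commutator argument in Section 2 is of a kind due to Sims and
Glauberman \cite{S,G}, and groups with a similar structure are studied
in \cite{GHM}. All that is needed from these ideas is proved below.

\section{Block maps and quivers}

In this section $A$ is an alphabet with $q\ge 2$ letters, one of which
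is denoted $0$.

\subsection{Block maps}

A \emph{block map of span} $s\ge 0$ is a function $P:A^{s+1}\to A$. The
formula
$$P(x)_t=P(x_tx_{t+1}\dots x_{t+s})$$
extends it to maps $A^{n+s}\to A^n$, $n\ge0$, and $A^\Z\to A^\Z$, all
denoted $P$. Composition is written by juxtaposition, and spans add
under composition. We call $P$ \emph{reduced} if it depends on its
first variable and on its last one. Every non-constant cellular
automaton is a reduced block map composed with a power of the shift.
Since shifts commute with all cellular automata, nothing is lost by
considering reduced block maps only.

The block map $P$ is \emph{bipermutive} if $a\mapsto P(aw)$ and
$a\mapsto P(wa)$ are permutations of $A$ for every $w\in A^s$.
Bipermutive maps are reduced and closed under composition. Solving for
one letter at a time, we see that for bipermutive $P$ the maps
\begin{equation}\label{solve}
x\mapsto (\text{first $s$ letters of }x,\ P(x)),\qquad
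x\mapsto (\text{last $s$ letters of }x,\ P(x))
\end{equation}
are bijections $A^{n+s}\to A^s\times A^n$. In particular $P$ is
surjective.

\bigbreak
Let $P$ be bipermutive of span $s\ge1$. For $a,a'\in A$ and
$w\in A^{s-1}$, the rule $P(awb)\mapsto P(a'wb)$, $b\in A$, defines a
permutation of $A$. Let $T(P)$ be the set of all these permutations. It
has at least $q$ elements.

\begin{lemma}\label{transl}
Let $P$ be bipermutive of span $s\ge 1$.

(a). If $P'$ is bipermutive, then $T(PP')=T(P)$.

(b). If $A$ is an abelian group and $P(x)=\sum_i f_i(x_i)$ for some
functions $f_i:A\to A$, then $T(P)$ is the group of translations of $A$.
\end{lemma}

\begin{proof}
(a). Let $awb$ be an argument of $PP'$. Then
$P'(awb)=\tilde a\,P'(w)\,\tilde b$ where, for fixed $w$, the maps
$a\mapsto\tilde a$ and $b\mapsto\tilde b$ are permutations of $A$. The
word $P'(w)$ runs through $A^{s-1}$. This proves (a), and (b) is clear.
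\end{proof}

\subsection{Coverings}

All quivers (oriented graphs) are finite; loops and multiple arrows are
allowed. A \emph{covering} is a surjective morphism of quivers which is
bijective on the arrows leaving any vertex, and on the arrows entering
any vertex. A path lifts uniquely once a lift of its source, or of its
end, is chosen. Over a connected quiver all fibres have the same size,
the \emph{degree}.

The \emph{de Bruijn quiver} $B_n$ has vertices $A^n$ and arrows
$A^{n+1}$. The arrow $x_0\dots x_n$ goes from $x_0\dots x_{n-1}$ to
$x_1\dots x_n$. Thus $B_0$ has one vertex and $q$ loops, and the paths
of length $j$ in $B_n$ are the words of length $n+j$. A bipermutive map
$P$ of span $s$ is a covering $P:B_{n+s}\to B_n$ for every $n\geq 0$.

\begin{definition}
A quiver is \emph{admissible} if it is covered by some $B_n$.
\end{definition}

We also use coverings of connected unoriented graphs. Such a covering
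is \emph{regular} if its deck transformations act transitively on one
fibre, hence on all of them. Recall that if a composite $K\to K'\to K''$
of coverings of connected graphs is regular, then so is $K\to K'$.

\subsection{Graphs of paths}

Let $\Gamma$ be a quiver and $j\ge0$. Let $\Gamma^{[j]}$ be the
bipartite graph with a left and a right copy of the vertices of
$\Gamma$, and with one edge for each path of length $j$, joining its
source on the left to its end on the right. We denote by $K_j(v)$ the
connected component of the left vertex $v$. A covering
$\Gamma\to\Gamma'$ that sends $v$ to $v'$ induces a covering
$K_j(v)\to K_j(v')$.

If $j\le n$, the components of $B_n^{[j]}$ are complete bipartite graphs
indexed by $w\in A^{n-j}$. The left vertices are the words $uw$, the
right vertices are the words $wu'$, and the edges are the words $uwu'$,
where $u,u'\in A^j$. If $j\ge n$, then each left vertex of $B_n^{[j]}$
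is joined to each right vertex by $q^{j-n}$ edges.

Let $g_j(v)$ be the number of distinct ends of the paths of length $j$
starting at $v$. We say that $v$ is \emph{$j$-free} if $g_j(v)=q^j$.

\begin{lemma}\label{blocks}
Let $v$ be a vertex of an admissible quiver $\Gamma$.

(a). The graph $K_j(v)$ has $g_j(v)$ vertices on each side, and each
left vertex is joined to each right vertex by $q^j/g_j(v)$ edges. In
particular $g_j(v)$ divides $q^j$, and if $v$ is $j$-free then so are
all left vertices of $K_j(v)$.

(b). If a covering $\Gamma\to\Gamma'$ sends $v$ to a $j$-free vertex
$v'$, then $K_j(v)\to K_j(v')$ is an isomorphism.
\end{lemma}

\begin{proof}
(a). The graph $K_j(v)$ is covered, say with degree $d$, by a component
of some $B_n^{[j]}$. In that component any two vertices on opposite
sides are joined by the same number $h$ of edges. The edges between a
left vertex $u$ and a right vertex $u'$ of $K_j(v)$ correspond to the
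edges from a fixed lift of $u$ to the $d$ lifts of $u'$, so there are
$dh$ of them. Since every vertex has valency $q^j$, the claim follows.

(b). By (a), the degree of this covering is $g_j(v)/g_j(v')\le 1$.
\end{proof}

The next lemma is the source of all the groups in this paper.

\begin{lemma}\label{square}
Consider a commutative square of coverings of admissible quivers
$$\begin{CD}
\widetilde\Gamma @>>> \Gamma^+\\ @VVV @VVV\\ \Gamma^- @>>> \Gamma.
\end{CD}$$
Assume that any two vertices of $\Gamma^+$ and $\Gamma^-$ with the same
image in $\Gamma$ have a common lift to $\widetilde\Gamma$. Let
$v^\pm\in\Gamma^\pm$ be $j$-free vertices with the same image $v$. Then
the covering $K_j(v^+)\to K_j(v)$ is regular.
\end{lemma}

\begin{proof}
Let $w^+$ be a left vertex of $K_j(v^+)$ lying over $v$. It is $j$-free
by Lemma \ref{blocks} (a). Let $w$ be a common lift of $w^+$ and $v^-$.
By Lemma \ref{blocks} (b), the graph $K_j(w)$ maps isomorphically onto
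$K_j(v^-)$ and onto $K_j(w^+)=K_j(v^+)$. We obtain an isomorphism
$K_j(v^-)\to K_j(v^+)$ over $K_j(v)$ that takes $v^-$ to $w^+$. In
particular there is also one that takes $v^-$ to $v^+$. Together they
give a deck transformation taking $v^+$ to $w^+$.
\end{proof}

\subsection{Latin squares}

Let $P$ be bipermutive of span $s\ge1$. By \eqref{solve},
$$L_P:A^s\times A^s\to A^s,\qquad L_P(u,v)=P(uv),$$
is a Latin square. We number the letters of these words from $1$ to $s$,
so that
\begin{equation}\label{letter}
L_P(u,v)_i=P(u_i\dots u_s\,v_1\dots v_i).
\end{equation}
Bipermutivity gives, for every $i$,
\begin{align}
\label{suffix}
L_P(u,v),\,L_P(u',v)\text{ agree after position }i
&\iff u,u'\text{ agree after position }i,\\
\label{prefix}
L_P(u,v),\,L_P(u,v')\text{ agree before position }i
&\iff v,v'\text{ agree before position }i.
\end{align}

A Latin square is \emph{isotopic} to a group $Q$ if it becomes the
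multiplication table of $Q$ after its rows, its columns and its symbols
are identified with $Q$ by three bijections. We shall use Albert's
theorem that two groups isotopic to the same Latin square are
isomorphic \cite{A}.

\begin{lemma}\label{isotope}
The square $L_P$ is isotopic to a group if and only if the covering
$P:B_s^{[s]}\to B_0^{[s]}$ is regular. In this case there is a group
$Q$ acting simply transitively on the rows and on the columns, with
\begin{equation}\label{deck}
L_P(gu,gv)=L_P(u,v),\qquad g\in Q.
\end{equation}
\end{lemma}

\begin{proof}
A deck transformation is a pair of permutations, of the rows and of the
columns, satisfying \eqref{deck}. If the covering is regular, its deck
group $Q$ is simply transitive on both sets. Then, for fixed $u$ and
$v$, the identity $L_P(gu,hv)=L_P(h^{-1}gu,v)$ shows that $L_P$ is
isotopic to $Q$. Conversely, the table of a group $Q$ is preserved by
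the maps $(u,v)\mapsto(ug^{-1},gv)$, $g\in Q$.
\end{proof}

\section{Characterization of affine block maps}

From now until Subsection \ref{other}, \emph{the number of letters is a
prime $p$}. A block map $P$ is \emph{affine} if for some identification
of $A$ with $\Fp$ it has the form $P(x)=c+\sum_i c_ix_i$.

Two identifications of $A$ with $\Fp$ that have the same group of
translations differ by an affine permutation of $\Fp$. So they define
the same affine maps, and the same sums of functions of one variable.

\subsection{Abelian squares}

\begin{lemma}\label{separate}
Let $P$ be bipermutive of span $s\ge 1$, and assume that $L_P$ is
isotopic to an abelian group. Then there is an identification of $A$
with $\Fp$ for which $P(x)=\sum_i f_i(x_i)$, for some functions $f_i$.
\end{lemma}

\begin{proof}
There are an abelian group law $\oplus$ on $A^s$ and permutations
$\alpha,\beta$ of $A^s$ with $L_P(u,v)=\alpha(u)\oplus\beta(v)$. Let
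$\tau$ be a translation of $(A^s,\oplus)$. It has the form
$L_P(u,v)\mapsto L_P(u,v')$ for a fixed pair $v,v'$. By \eqref{suffix},
the letter $\tau(y)_i$ depends only on $y_i,\dots,y_s$. In the same way,
by \eqref{prefix}, it depends only on $y_1,\dots,y_i$. Hence it depends
only on $y_i$.

The translations therefore induce a group $T_i\subset\Sym(A)$ on the
$i$-th letter. It is abelian and transitive, so it has order $p$.
Replacing $u$ by $u'$ changes $L_P(u,v)$ by a translation that does not
depend on $v$. By \eqref{letter}, there is $t\in T_i$, independent of
$v$, such that
\begin{equation}\label{cut}
P(u'_i\dots u'_s\,v_1\dots v_i)=t\big(P(u_i\dots u_s\,v_1\dots v_i)\big).
\end{equation}
Taking $u,u'$ that differ only in position $i$, we get
$T(P)\subset T_i$. Thus $T_i=T(P)$ for all $i$.

Identify $A$ with $\Fp$ so that this group is the group of
translations. Then \eqref{cut} says that the change in
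$P(x_0\dots x_s)$ caused by altering $x_0,\dots,x_k$ does not depend on
$x_{k+1},\dots,x_s$. Replacing the variables by $0$ one at a time, from
left to right, we write $P(x)-P(0\dots0)$ as a sum of functions of one
variable.
\end{proof}

\subsection{Subsquares}

If $P$ is bipermutive of span $s$ and $1\le j\le s$, then
$$L_{P,j}:A^j\times A^j\to A^j,\qquad L_{P,j}(u,v)=P(u\,0^{s-j}\,v),$$
is again a Latin square.

\begin{lemma}\label{abelian}
If $L_P$ is isotopic to a group and $2j\le s$, then $L_{P,j}$ is
isotopic to an abelian group.
\end{lemma}

\begin{proof}
Let $Q$ be as in Lemma \ref{isotope}; it has order $p^s$. Let $o$ denote
the row $0^s$ and $o'$ the column $0^s$. The map
$\kappa:Q\to A^s$,
$$\kappa(g)=L_P(go,o')=L_P(o,g^{-1}o'),$$
is a bijection. For $1\le a\le b\le s$, let $Q_{a,b}$ be the set of
$g\in Q$ such that $\kappa(g)$ and $\kappa(1)$ agree outside the
interval $[a,b]$. It has $p^{b-a+1}$ elements. Set $Q_{a,b}=1$ if $a>b$,
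and $U_a=Q_{a,a}$.

\begin{step}
$Q_{a,b}$ is a subgroup, $Q_{a,b}=U_aU_{a+1}\cdots U_b$, and
$[U_a,U_b]\subset Q_{a+1,b-1}$.
\end{step}

By \eqref{deck} and \eqref{suffix}, $Q$ preserves the relation on rows
of agreeing after position $b$. By \eqref{deck} and \eqref{prefix}, it
preserves the relation on columns of agreeing before position $a$. The
two expressions for $\kappa$ show that $Q_{a,b}$ consists of the elements
that stabilize the class of $o$ for the first relation and the class of
$o'$ for the second. So it is a subgroup.

Let $a<b$. Since $Q_{a,b-1}\cap U_b=1$, counting gives
$Q_{a,b}=Q_{a,b-1}U_b$. The subgroups $Q_{a,b-1}$ and $Q_{a+1,b}$ have
index $p$ in the $p$-group $Q_{a,b}$, so both contain its commutator
subgroup. Their intersection is $Q_{a+1,b-1}$.

\begin{step}
$L_{P,\,b-a+1}$ is isotopic to $Q_{a,b}$.
\end{step}

Write $\bar y=y_a\dots y_b$ for $y\in A^s$. Let $g,h\in Q_{a,b}$. The row
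$go$ has only zeros after position $b$, and the column $ho'$ has only
zeros before position $a$. By \eqref{letter} and \eqref{deck},
$$L_{P,\,b-a+1}\big(\overline{go},\overline{ho'}\big)
=\overline{L_P(go,ho')}=\overline{\kappa(h^{-1}g)}.$$
Now $g\mapsto\overline{\kappa(g)}$ is a bijection
$Q_{a,b}\to A^{b-a+1}$. It follows that $g\mapsto\overline{go}$ and
$h\mapsto\overline{ho'}$ are injective, hence bijective. This proves the
step.

\begin{step}
$Q_{1,j}$ is abelian.
\end{step}

Assume it is not, and let $n<j$ be least such that $Q_{1,n+1}$ is not
abelian. By Step 2 and Albert's theorem, the isomorphism type of
$Q_{a,b}$ depends only on $b-a$. Therefore $U_a$ and $U_b$ commute when
$|a-b|<n$, and do not commute when $|a-b|=n$.

Take $1\ne c\in[U_1,U_{n+1}]$. By Step 1 we have $c=c_rc_{r+1}\cdots c_n$
with $c_i\in U_i$, $c_r\ne1$ and $2\le r\le n$. Note that
$r+n\le2n\le s$. The group $U_{r+n}$ centralizes $c_{r+1},\dots,c_n$.
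It does not centralize $c_r$, because $c_r$ generates $U_r$. Hence
\begin{equation}\label{nontrivial}
\big[[U_1,U_{n+1}],U_{r+n}\big]\ne1.
\end{equation}
On the other hand, $U_{n+1}$ centralizes $U_i$ for $2\le i\le 2n$. So it
centralizes $U_{r+n}$, and also $[U_{r+n},U_1]\subset Q_{2,r+n-1}$. Thus
$$\big[[U_{n+1},U_{r+n}],U_1\big]=1=\big[[U_{r+n},U_1],U_{n+1}\big].$$
By the three subgroups lemma, this contradicts \eqref{nontrivial}. The
lemma follows from Steps 2 and 3.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
Let $F$ be bipermutive of span $m\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is affine.
\item[(b)] $L_{F^a}$ is isotopic to a group for some $a\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $F$ is affine, then $L_{F^a}(u,v)$ is the sum in $\Fp^{am}$ of a
bijective function of $u$ and a bijective function of $v$. So (b) holds.

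Assume (b), and let $b\in\{1,2\}$. For $u,v\in A^{bm}$ and
$z=0^{(a-b)m}$ we have
$$L_{F^a,\,bm}(u,v)=L_{F^b}\big(F^{a-b}(uz),\,F^{a-b}(zv)\big).$$
The two arguments on the right are bijective functions of $u$ and $v$,
by \eqref{solve}. By Lemma \ref{abelian}, the squares $L_F$ and
$L_{F^2}$ are therefore isotopic to abelian groups. By Lemma
\ref{separate}, each of $F$ and $F^2$ is a sum of functions of one
variable. By Lemma \ref{transl}, the same identification of $A$ with
$\Fp$ serves for both. Write $F(x)=\sum_{i=0}^m f_i(x_i)$. Then
$$F^2(x)=\sum_{i=0}^m f_i\big(f_0(x_i)+\dots+f_m(x_{i+m})\big).$$
Only the $i$-th summand involves both $x_i$ and $x_{i+m}$. Since $f_0$
and $f_m$ are bijective, it follows that $f_i(y+y')$ is a function of
$y$ plus a function of $y'$. That is,
$f_i(y+y')=f_i(y)+f_i(y')-f_i(0)$. So every $f_i$ is affine.
\end{proof}

\section{The tower of a commuting pair}

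In this section $F$ and $G$ are commuting bipermutive block maps
\emph{of the same span} $m\ge1$.

\subsection{The quivers $\Gamma_k$}

Let $k\ge0$. The maps $F^{k-i}G^i$, $0\le i\le k$, are coverings
$B_{mk}\to B_0$. We give each arrow $x$ of $B_{mk}$ the \emph{label}
$$\big(F^k(x),\,F^{k-1}G(x),\,\dots,\,G^k(x)\big)\in A^{k+1},$$
with coordinates numbered from $0$ to $k$. The \emph{language} of a
vertex is the set of sequences of labels read along the finite paths
that start at it. Two vertices are \emph{equivalent} if they have the
same language.

For $a\in A$, let $w\cdot a$ be the end of the unique arrow leaving $w$
whose label has coordinate $0$ equal to $a$. If $w$ and $w'$ are
equivalent, then the two arrows in question have the same label, and
$w\cdot a$ is equivalent to $w'\cdot a$. So the equivalence classes are
the vertices of a labelled quiver $\Gamma_k$, which has one arrow
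$[w]\to[w\cdot a]$ for each class $[w]$ and each $a\in A$.

The permutation $w\mapsto w\cdot a$ induces a surjection, hence a
permutation, of the set of classes. Thus coordinate $0$ is a covering
$\Gamma_k\to B_0$. It follows that the projection
$\pi_k:B_{mk}\to\Gamma_k$ is a covering, and then that every coordinate
is a covering $\Gamma_k\to B_0$. In particular $\Gamma_k$ is
admissible. Let $n_k$ be its number of vertices.

The covering $F:B_{m(k+1)}\to B_{mk}$ erases the last coordinate of the
labels, and $G$ erases the first. So they induce coverings
$\varphi,\psi:\Gamma_{k+1}\to\Gamma_k$ such that
\begin{equation}\label{tower}
\varphi\pi_{k+1}=\pi_kF,\qquad \psi\pi_{k+1}=\pi_kG,\qquad
\varphi\psi=\psi\varphi.
\end{equation}

\begin{lemma}\label{local}
Two paths of length $mk$ in $\Gamma_k$ with the same labels have the
same end.
\end{lemma}

\begin{proof}
Set $P_i=F^{k-i}G^i$. The paths lift to words $x,x'$ of length $2mk$
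with $P_i(x)=P_i(x')$ for all $i$. Given a word $y$, choose $y'$ with
$P_0(xy)=P_0(x'y')$. Then
$$P_0P_i(xy)=P_iP_0(xy)=P_iP_0(x'y')=P_0P_i(x'y').$$
The words $P_i(xy)$ and $P_i(x'y')$ have the same first $mk$ letters and
the same image under $P_0$. By \eqref{solve} they are equal. Hence the
language of the end of $x$ is contained in that of the end of $x'$, and
by symmetry the two coincide.
\end{proof}

\subsection{Stabilization}

\begin{lemma}\label{stable}
There are integers $k_0\ge0$ and $r\ge1$ such that $n_{k+1}=rn_k$ for all
$k\ge k_0$. For every $l\ge1$, the square
\begin{equation}\label{cartesian}
\begin{CD}
\Gamma_{k_0+2l} @>{\psi^l}>> \Gamma_{k_0+l}\\
@V{\varphi^l}VV @VV{\varphi^l}V\\
\Gamma_{k_0+l} @>{\psi^l}>> \Gamma_{k_0}
\end{CD}
\end{equation}
is cartesian on vertices.
\end{lemma}

\begin{proof}
Let $k\ge0$ and let $v$ be a vertex of $\Gamma_{k+2l}$. For each word in
$A$ there is exactly one path from $v$ that spells it in coordinate $l$.
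The coordinates $0,\dots,k+l$ of the labels of this path are determined
by the word and by $\varphi^l(v)$. The coordinates $l,\dots,k+2l$ are
determined by the word and by $\psi^l(v)$. So the pair
$(\varphi^l(v),\psi^l(v))$ determines the language of $v$, and hence $v$.
In other words, the vertices of $\Gamma_{k+2l}$ inject into the fibre
product, which has $n_{k+l}^2/n_k$ elements.

For $l=1$ this says that the degrees $n_{k+1}/n_k$ form a non-increasing
sequence of positive integers. So they equal some $r$ from some $k_0$ on.
For $k=k_0$ both sides of the injection have $r^{2l}n_{k_0}$ elements.
\end{proof}

\begin{proposition}\label{dependent}
If $r=1$, then $F^N=G^N$ for some $N\ge1$.
\end{proposition}

\begin{proof}
The coverings $\varphi,\psi:\Gamma_{k_0+1}\to\Gamma_{k_0}$ are
isomorphisms. Let $\theta$ be the automorphism of $\Gamma_{k_0}$ with
$\theta\varphi=\psi$, and let $N$ be its order. On $\Gamma_{k_0+N}$ we
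have $\theta\varphi^{N-i}\psi^i=\varphi^{N-i-1}\psi^{i+1}$ for
$0\le i<N$. Hence $\varphi^N=\theta^N\varphi^N=\psi^N$. Comparing
coordinate $0$ of the labels gives $F^NF^{k_0}=G^NF^{k_0}$, and
$F^{k_0}$ is surjective.
\end{proof}

\subsection{A zero-one law}

To apply Lemma \ref{square} to \eqref{cartesian} we need $j$-free
vertices. Let us say that a path has a \emph{twin} if there is another
path with the same length, source and end, and with a different last
arrow. Let $\delta_{j,k}$ be the proportion of the paths of length
$j\ge1$ in $\Gamma_k$ that have a twin.

\begin{lemma}\label{twins}
(a). The proportion of vertices of $\Gamma_k$ that are not $j$-free is at
most $\delta_{1,k}+\dots+\delta_{j,k}$.

(b). We have $\log_p n_k=\sum_{j=1}^{mk}(1-\delta_{j,k})$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path of length $j$ with source $v$. By Lemma
\ref{blocks}, there are $p^j/g_j(v)$ paths of length $j$ with the same
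source and end as $\gamma$. Of these, $p^{j-1}/g_{j-1}(v)$ have the same
last arrow as $\gamma$. So $g_j(v)\le p\,g_{j-1}(v)$, and the inequality
is strict if and only if $\gamma$ has a twin. Also $g_j(v)\ge g_{j-1}(v)$,
because $[w]\mapsto[w\cdot 0]$ is injective. Both numbers are powers of
the prime $p$. Therefore
$$\frac{g_j(v)}{g_{j-1}(v)}=
\begin{cases}1&\text{if $\gamma$ has a twin,}\\ p&\text{otherwise.}\end{cases}$$
Thus $\delta_{j,k}$ is the proportion of vertices $v$ with
$g_j(v)=g_{j-1}(v)$. Since $g_0(v)=1$, this gives (a). It also shows that
the right side of (b) is the average of $\log_p g_{mk}(v)$. Finally
$g_{mk}(v)=n_k$, since any two vertices of $B_{mk}$ are joined by a path
of length $mk$.
\end{proof}

\begin{proposition}\label{free}
If $r>1$, then for each $j$ the proportion of $j$-free vertices of
$\Gamma_k$ tends to $1$ as $k\to\infty$.
\end{proposition}

\begin{proof}
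\setcounter{step}{0}
We consider arrays $\xi=(\xi_0,\xi_1,\dots)$ with rows $\xi_i\in A^\Z$.
Let $\Omega$ be the closed set of those arrays for which, for every $k$,
there is $x\in A^\Z$ with
\begin{equation}\label{rows}
(\xi_0,\dots,\xi_k)=\big(F^k(x),F^{k-1}G(x),\dots,G^k(x)\big).
\end{equation}
Equivalently, the first $k+1$ rows label a bi-infinite path
$\gamma_k(\xi)$ in $\Gamma_k$, column $t$ being the label of its $t$-th
arrow. This path is unique by Lemma \ref{local}, and so
$\varphi(\gamma_{k+1}(\xi))=\gamma_k(\xi)$. We let $F$ act on $\Omega$ row
by row.

By \eqref{solve}, $F$ preserves the uniform Bernoulli measure on $A^\Z$.
Hence there is a probability measure $\mu$ on $\Omega$ under which, for
every $k$, the first $k+1$ rows are distributed as in \eqref{rows} with
$x$ uniform.

\begin{step}
$F$ preserves $\mu$ and is ergodic.
\end{step}

Let $x\in A^\Z$ be uniform and $R\geq 0$. If $am\ge2R+1$, then
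\eqref{solve} shows that the restrictions of $x$ and $F^a(x)$ to
$[-R,R]$ are independent. So $F$ is mixing on $A^\Z$. The map
\eqref{rows} commutes with $F$. Thus invariance and mixing hold for the
events in $\Omega$ that involve finitely many rows, and these events
form a generating algebra.

\bigbreak
Let $E_j$ be the set of $\xi\in\Omega$ for which some $\xi'\in\Omega$
differs from $\xi$ in column $0$ and agrees with $\xi$ in all columns
outside $[1-j,0]$. Clearly $E_j\subset E_{j+1}$.

\begin{step}
$E_j$ is closed, and $\delta_{j,k}$ decreases to $\mu(E_j)$ as
$k\to\infty$.
\end{step}

Let $E_{j,k}$ be the closed set of those $\xi$ for which the segment of
$\gamma_k(\xi)$ over $[1-j,0]$ has a twin. This segment is uniformly
distributed, so $\mu(E_{j,k})=\delta_{j,k}$. A covering takes twins to
twins, so $E_{j,k+1}\subset E_{j,k}$. It remains to see that
$E_j=\bigcap_kE_{j,k}$.

Let $\xi\in E_j$, with $\xi'$ as in the definition. By Lemma
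\ref{local}, the $t$-th arrows of $\gamma_k(\xi)$ and $\gamma_k(\xi')$
coincide for $t\le-j$ and for all large $t$. An arrow is determined by
its end and its label, so they coincide for all $t\ge1$. For large $k$
they differ at $t=0$. Hence $\xi\in E_{j,k}$ for large $k$, and so for all
$k$.

Conversely, let $\xi\in\bigcap_kE_{j,k}$. A twin of the segment of
$\gamma_k(\xi)$ is determined by the word in $A^j$ that it spells in
coordinate $0$. Some word occurs for infinitely many $k$, and then,
applying $\varphi$, for all $k$. Substitute the corresponding twins into
the paths $\gamma_k(\xi)$. The new paths are compatible with $\varphi$, so
their labels form an array $\xi'\in\Omega$. It differs from $\xi$ in
column $0$, because distinct arrows with the same end have distinct
labels. Thus $\xi\in E_j$.

\begin{step}
$\mu(E_j)=0$ for all $j$.
\end{step}

If $\xi$ and $\xi'$ are as in the definition of $E_j$, then $F(\xi)$ and
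$F(\xi')$ agree outside $[1-j-m,0]$. They differ in column $0$, since $F$
is bijective in its first variable. So $F(E_j)\subset E_{j+m}$, and
$E=\bigcup_jE_j$ satisfies $E\subset F^{-1}(E)$. By Step 1, $\mu(E)$ is
$0$ or $1$. If it were $1$, then $\mu(E_j)\to1$, and Lemma \ref{twins} (b)
together with Step 2 would give
$$\log_pn_k\le\sum_{j=1}^{mk}\big(1-\mu(E_j)\big)=o(k).$$
This is impossible when $r>1$.

\bigbreak
By Steps 2 and 3, $\delta_{j,k}\to0$ for each $j$. Now apply Lemma
\ref{twins} (a).
\end{proof}

\subsection{The case of a growing tower}

\begin{proposition}\label{independent}
If $r>1$, then $L_{F^a}$ and $L_{G^a}$ are isotopic to groups for every
$a\ge1$.
\end{proposition}

\begin{proof}
Exchanging $F$ and $G$ only reverses the labels and does not change $r$.
So it is enough to treat $F$. Set $s=am$, $c=k_0m$ and $j=c+s$. By
Proposition \ref{free}, we may choose $l\ge a$ such that more than half of
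the vertices of $\Gamma_{k_0+l}$ are $j$-free. Since $\varphi^l$ and
$\psi^l$ have fibres of constant size, there is a vertex $w$ of
$\Gamma_{k_0+2l}$ for which both $v^+=\psi^l(w)$ and $v^-=\varphi^l(w)$
are $j$-free. Let $v$ be their common image in $\Gamma_{k_0}$. By Lemmas
\ref{stable} and \ref{square}, the covering
$\varphi^l:K_j(v^+)\to K_j(v)$ is regular.

Lift $v^+$ to a vertex $x$ of $B_{m(k_0+l)}$. By Lemma \ref{blocks} (b),
$K_j(x)\to K_j(v^+)$ is an isomorphism, so $K_j(x)\to K_j(v)$ is regular.
By \eqref{tower}, this covering factors as
$$\begin{CD}
K_j(x)@>{F^{l-a}}>>B_j^{[j]}@>{F^a}>>B_c^{[j]}@>{\pi_{k_0}}>>K_j(v).
\end{CD}$$
All four graphs are connected, and the first map is an isomorphism, again
by Lemma \ref{blocks} (b). Therefore $F^a:B_j^{[j]}\to B_c^{[j]}$ is
regular.

Let $U$ be a left vertex and $V$ a right vertex of $B_j^{[j]}$. Let $u$
consist of the last $s$ letters of $U$, and $u'$ of the first $s$ letters
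of $V$. The edge $UV$ is mapped to the concatenation
$$F^a(UV)=F^a(U)\,L_{F^a}(u,u')\,F^a(V).$$
Consider only the vertices with $F^a(U)=0^c$ and $F^a(V)=0^c$. By
\eqref{solve} they are parametrized by $u\in A^s$ and $u'\in A^s$. They
form two fibres of the covering, so the deck transformations permute each
of these sets transitively. By the last formula, these permutations
preserve $L_{F^a}(u,u')$. Lemma \ref{isotope} now applies.
\end{proof}

\section{Classification of commuting pairs}

\subsection{Alphabets of prime size}

We first remove the assumption that $G$ is bipermutive. No novelty is
claimed for this elementary step; compare \cite{CHR,MB,ST}.

\begin{lemma}\label{permutive}
Let $F$ be bipermutive of span $m\geq 1$. Every reduced block map $G$ that
commutes with $F$ is bipermutive.
\end{lemma}

\begin{proof}
Let $n$ be the span of $G$. Replacing $F$ by an iterate, we may assume
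$m>n$. For $u=u_0\dots u_n$, let $\nu(u)$ be the number of letters $a$
with $G(u_0\dots u_{n-1}a)=G(u)$.

Let $x$ be a word of length $m+n+1$, and let $u$ consist of its last
$n+1$ letters. We count the letters that can be put in the last position
of $x$ without changing $FG(x)=GF(x)$. Since $F$ is bijective in its last
variable, the left side gives $\nu(u)$ and the right side gives
$\nu(F(x))$. By \eqref{solve}, the words $u$ and $F(x)$ can be prescribed
independently. So $\nu$ is constant.

All non-empty fibres of the map $a\mapsto G(u_0\dots u_{n-1}a)$ thus have
$\nu$ elements, and $\nu$ divides $p$. Since $G$ depends on its last
variable, $\nu=1$. The first variable is treated in the same way.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an alphabet with a prime number $p$ of letters. Let $F$ be a
bipermutive block map of span $m\ge1$, and let $G$ be a reduced block map
of span $n\ge0$ such that $FG=GF$. Then $G$ is bipermutive, and at least
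one of the following holds.
\begin{enumerate}
\item[(a)] $G^{mN}=F^{nN}$ for some $N\ge1$.
\item[(b)] There is an identification of $A$ with $\Fp$ under which both
$F$ and $G$ are affine.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{permutive}, $G$ is bipermutive. If $n=0$, it is a
permutation of $A$ and (a) holds. Let $n\ge1$. The maps $F^n$ and $G^m$
commute and have the same span, so Section 3 applies to them. If $r=1$,
then (a) holds by Proposition \ref{dependent}.

If $r>1$, then $L_{F^{4n}}$ and $L_{G^{4m}}$ are isotopic to groups by
Proposition \ref{independent}. By Theorem \ref{criterion}, each of $F$
and $G$ is affine for some identification of $A$ with $\Fp$. By Lemma
\ref{transl}, the groups of translations of these two identifications are
$T(F)=T(FG)$ and $T(G)=T(GF)$. They coincide, so (b) holds.
\end{proof}

\begin{corollary}\label{iterates}
Let $F$ be a bipermutive block map of positive span over an alphabet of
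prime size, and assume that $F$ is not affine. A reduced block map $G$ of
positive span commutes with some iterate $F^k$, $k\geq 1$, if and only if
$G^a=F^b$ for some $a,b\ge1$.
\end{corollary}

\begin{proof}
If $G^a=F^b$, then $G$ commutes with $F^b$. Conversely, let $G$ commute
with $F^k$. If $F^k$ were affine, then $L_{F^{4k}}$ would be isotopic to a
group, and $F$ would be affine by Theorem \ref{criterion}. So case (a) of
Theorem \ref{main} holds for $F^k$ and $G$.
\end{proof}

\subsection{Other alphabets}\label{other}

Over an arbitrary alphabet, call a block map affine if it has the form
$c+\sum_i f_i(x_i)$, where the $f_i$ are endomorphisms for some abelian
group structure on $A$. Theorem \ref{main} fails whenever the number of
letters is composite.

\begin{example}
Let $A=\Z/q_1\times\Z/q_2$ with $q_1,q_2\ge2$, and write the variables as
$(x_i,y_i)$. Define block maps of span $3$ by
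$$F=(x_0+x_1x_2+x_3,\ y_0+y_3),\qquad
G=(x_0+x_1x_2+x_3,\ y_0+y_1+y_3).$$
They are bipermutive and they commute. They have no common iterate,
because $1+t^3$ and $1+t+t^3$ are coprime modulo any prime divisor of
$q_2$.

For an affine map, whether a given change of one variable alters the
value does not depend on the other variables. But changing $(x_1,y_1)$
from $(0,0)$ to $(1,0)$ alters the value of $F$ when $x_2=1$ and not when
$x_2=0$. So $F$ is not affine for any group structure on $A$.
\end{example}

Groups do appear over every alphabet if the two maps are as different as
possible. Recall that Latin squares $L,L'$ are \emph{orthogonal} if
$(u,v)\mapsto(L(u,v),L'(u,v))$ is a bijection.

\begin{proposition}\label{orthogonal}
Let $F$ and $G$ be commuting bipermutive block maps of span $m\ge1$ over
any finite alphabet. If $L_F$ and $L_G$ are orthogonal, then each of them
is isotopic to a group.
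\end{proposition}

\begin{proof}
Orthogonality says that the square of coverings
$$\begin{CD}
B_{2m} @>G>> B_m\\ @VFVV @VVFV\\ B_m @>G>> B_0
\end{CD}$$
is cartesian on vertices. All vertices of $B_m$ are $m$-free. Apply Lemmas
\ref{square} and \ref{isotope}.
\end{proof}

\begin{remark}
For $m=1$, Proposition \ref{orthogonal} is a statement about quasigroups.
If two orthogonal quasigroup operations on a finite set satisfy
$(x*y)\circ(y*z)=(x\circ y)*(y\circ z)$, then both are isotopic to groups.
This identity expresses the commutation of the two automata, and it is
studied in \cite{MB}.
\end{remark}

\end{document}
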